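\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjC}{Conjecture C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Supp}{Supp}

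\begin{document}

\title[The abc conjecture in $n$ terms]{On the abc conjecture in $n$ terms\\ and diophantine approximation by rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vojta showed that his conjecture on approximation by rational points implies the abc conjecture. We show that it implies an abc inequality for $a_1+\dots+a_n=0$, for every $n$, with exponent $1+\epsilon$ and no exceptional set, when prime powers are counted up to level $n-2$. More generally, truncation at level $e$ leaves an exceptional set of codimension $e$. The exponent and the codimension are best possible. For $n=4$ one obtains the conjecture of Browkin and Brzezi\'nski, with its sharp exponent $3$.

The proof uses a height inequality for line subsheaves of sheaves of tensors. This inequality also yields Vojta's tautological conjecture and a Subspace Theorem with truncated counting functions.
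\end{abstract}

\maketitle

The subject of this paper is the extension of the following conjecture from three terms to any number of terms.

\begin{conjecture}[Masser--Oesterl\'e]\label{abc}
For each $\epsilon>0$, coprime nonzero integers with $a+b+c=0$ satisfy
$\max\{|a|,|b|,|c|\}\ll_\epsilon\rad(abc)^{1+\epsilon}$.
\end{conjecture}

Vojta \cite[Theorem 3.12]{Vo3} deduced it from the conjecture below. Here $k$ is a number field and $S$ is a finite set of places containing the archimedean ones. A \emph{regular pair} $(X,D)$ consists of a smooth projective variety and a reduced normal crossings divisor on it. The remaining notation is recalled in Section 1.

\begin{conjA}[{\cite[Conjecture 3.4.3]{Vo1}}]
Let $(X,D)$ be a regular pair over $k$, let $\cA$ be a big line sheaf, and let $\epsilon>0$. For every $S$, the points $P\in X(k)$ outside some proper Zariski-closed subset satisfy
\[h_{\cK_X(D)}(P)\le N_S(D,P)+\epsilon\,h_{\cA}(P)+O(1).\]
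\end{conjA}

Vojta needed only the case, called Conjecture B in \cite{Vo3}, in which a semiabelian variety of dimension $\dim X-1$ acts faithfully on $(X,D)$. The dimension of his varieties grows like $1/\epsilon$. He also formulated a version with truncation and with algebraic points of degree at most a fixed integer $r$.

\begin{conjC}[{\cite[Conjecture 2.3]{Vo2}}]
For $X,D,\cA,\epsilon$ as above, the points $P\in X(\bar k)$ with $[k(P):k]\le r$ outside some proper Zariski-closed subset satisfy
\[h_{\cK_X(D)}(P)\le N^{(1)}(D,P)+d(P)+\epsilon\,h_{\cA}(P)+O(1).\]
\end{conjC}

Two proofs of Conjecture C were announced in December 2026, by Alp\"oge and a collaborator and by OpenAI \cite{O}; see \cite[\S1]{L}. We have not checked them and do not use them. If either is correct, then all the theorems below hold unconditionally.

Applied to the equation $a_1+\dots+a_n=0$, Conjecture C gives the inequality of Conjecture \ref{abc}, but only off an unspecified hypersurface. For $n=4$ the inequality really fails on that hypersurface, and \cite[\S2]{Vo2} singles out the exceptional set as the main obstacle to finding the right exponent. Our aim is to remove it.

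Let $H\subset\PP^{n-1}$ be the hyperplane $\sum a_i=0$. A point of $H$ is \emph{nondegenerate} if no nonempty proper subsum of its coordinates vanishes. For $v\in\mathbb Z_{\ge0}^n$ put
\[\gamma_e(v)=\max\ \sum_{l=1}^e\min\{v_{i_l},l\},\]
the maximum being over distinct indices $i_1,\dots,i_e$. Then $\gamma_e(v)\le\binom{e+1}2$ and $\gamma_e(v)\le\sum_i\min\{v_i,e\}$. For a point $a\in\PP^{n-1}(\bar k)$ with nonzero coordinates in $L=k(a)$, set
\[N_e(a)=\frac1{[L:\Q]}\sum_{w}\gamma_e\bigl(v_w(a)\bigr)\log q_w,\qquad
v_w(a)_i=\ord_wa_i-\min_j\ord_wa_j.\]
Here $w$ runs over the finite places of $L$, and $q_w$ is the order of the residue field.

\begin{theorem}\label{main}
Assume either that $r=1$ and Conjecture A holds over $k$, or that Conjecture C holds for $k$ and $r$. Let $n\ge3$, $1\le e\le n-2$, and $\epsilon>0$. Then there is a Zariski-closed subset $Z\subset H$ of codimension at least $e$ such that
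\begin{equation}\label{mainineq}
(1-\epsilon)\,h(a)\le N_e(a)+\binom{e+1}2d(a)+O(1)
\end{equation}
for all nondegenerate $a\in H(\bar k)\setminus Z$ with $[k(a):k]\le r$. If $e=n-2$, then $Z$ may be taken empty.
\end{theorem}

The case $e=1$ is what Conjecture C gives directly, and the case $n=3$, $k=\Q$, $r=1$ is Conjecture \ref{abc}. The coefficient of $h(a)$ is best possible for all $n$ and $e$, and the codimension is best possible for all $e\le n-3$ (Proposition \ref{sharp}). The case $e=n-2$ reads as follows over $\Q$.

\begin{corollary}\label{integers}
Assume Conjecture A over $\Q$. Let $a_1,\dots,a_n$ be integers with greatest common divisor $1$ and sum $0$, such that no nonempty proper subsum vanishes. Then
\[\max_i|a_i|\ll_{n,\epsilon}\prod_pp^{(1+\epsilon)\gamma_{n-2}(\ord_pa_1,\dots,\ord_pa_n)}.\]
In particular, $\max_i|a_i|\ll_{n,\epsilon}\rad(a_1\cdots a_n)^{\binom{n-1}2+\epsilon}$.
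\end{corollary}

This is the counterpart for integers of the theorem of Brownawell--Masser \cite{BM} and Voloch \cite{Vl} over function fields. Inequalities of this kind were conjectured by Hu and Yang \cite{HY}; see also \cite{Gr}. Browkin and Brzezi\'nski \cite{BB} proved that the exponent of the radical must be at least $2n-5$, and conjectured that this value suffices. For $n=4$ the corollary gives their conjecture. For $n\ge5$ we do not determine the best exponent of the ordinary radical.

The method also gives the tautological conjecture of \cite[\S30]{Vo4}. This is the arithmetic counterpart of McQuillan's inequality \cite[Proposition 5.1]{Vo3}, and asserts that an algebraic point has a ``derivative'' of small height.

\begin{theorem}\label{taut}
Assume the hypothesis of Theorem \ref{main}. Let $(X,D)$ be a regular pair with $\dim X>0$, let $\cA$ be ample, and let $\epsilon>0$. Above every $P\in(X\setminus D)(\bar k)$ with $[k(P):k]\le r$ there is a point $P'\in\PP(\Omega^1_X(\log D))(\bar k)$ with
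\[h_{\cO(1)}(P')\le N^{(1)}(D,P)+d(P)+\epsilon\,h_{\cA}(P)+O(1).\]
Moreover, given finitely many rational maps $g_i\colon X\dashrightarrow W_i$, there are finite sets $\Sigma_i$ of closed points of $W_i$ with the following property. The tangent direction $P'$ can be chosen outside $\ker dg_i$ for every $i$ such that $g_i$ is defined at $P$ and $g_i(P)\notin\Sigma_i$.
\end{theorem}

Several of the ideas used here have earlier sources. Auxiliary coordinates that record the factorization of a point were introduced in \cite[\S3]{Vo3}. Yasufuku \cite{Y} used blow-ups of the plane, similar to ours, to obtain abc when one of the ratios is an $S$-unit. The treatment of ramification in Lemma \ref{bogomolov} goes back to Elkies \cite{E}. The passage from tensors to a foliation is due to Campana and P\u aun \cite{CP}. The determinant in Section 4 adapts that of \cite{BM}, and the drop of the truncation level with the dimension is familiar in Nevanlinna theory \cite{F}.

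Section 1 fixes notation. Section 2 adjoins one variable to make points almost transverse to a divisor; it shows along the way that Conjecture B for rational surfaces already implies abc. Section 3 proves the inequality for tensors. Sections 4 and 5 prove Theorems \ref{main} and \ref{taut}. Section 6 treats sharpness and the Subspace Theorem.

\section{Notation and conventions}

Fix $k$ and $r$. Varieties are integral over $k$, but need not be geometrically integral. Unless stated otherwise, a \emph{point} is a $\bar k$-point of degree at most $r$ over $k$. A sequence of points is \emph{generic} if each proper closed subset contains only finitely many of its terms. Projective bundles parametrize rank one quotients.

Heights are absolute and logarithmic. Let $P$ be a point, $L=k(P)$, and $w$ a place of $L$. The absolute values $\|\cdot\|_w$ are normalized so that the product formula holds without multiplicities, and $\lambda_{D,w}$ denotes the corresponding Weil function of a divisor $D$. For effective $D$ we take $\lambda_{D,w}\ge0$. Thus $h_D(P)=[L:\Q]^{-1}\sum_w\lambda_{D,w}(P)$ for $P\notin\Supp D$.

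We enlarge $S$ whenever necessary, so that the finitely many varieties, morphisms and relations between divisors under discussion extend over $\cO_{k,S}$. For $w\nmid S$ we then have $\lambda_{D,w}(P)=m_w(D,P)\log q_w$, where $m_w(D,P)$ is the intersection multiplicity on the model. Put
\begin{gather*}
N_S(D,P)=\frac1{[L:\Q]}\sum_{w\nmid S}m_w(D,P)\log q_w,\qquad d(P)=\frac{\log|\disc L|}{[L:\Q]},\\
N^{(1)}(D,P)=\frac1{[L:\Q]}\sum_{w\nmid S}\min\{1,m_w(D,P)\}\log q_w.
\end{gather*}
Up to $O(1)$, the last function depends only on $\Supp D$, and not on $S$ or the model.

Let $\phi\colon Y\to X$ be a morphism and $Q$ a point of $Y$ with $\phi(Q)\notin\Supp D$. At a place with ramification index $j$ the different has exponent at least $j-1$. Hence
\begin{equation}\label{mono}
N^{(1)}(D,\phi(Q))+d(\phi(Q))\le N^{(1)}(\phi^*D,Q)+d(Q)+O(1).
\end{equation}
We also use that $d(P)\ll h_{\cA}(P)+1$ for ample $\cA$ \cite{S}. Ample heights are taken to be nonnegative.

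Write $f\lesssim g$ on $X$ if, for every $\epsilon>0$, we have $f\le g+\epsilon h_{\cA}+O(1)$ at all points outside some proper closed subset. By Kodaira's lemma this does not depend on the big line sheaf $\cA$. It can therefore be checked on any birational model, and it is preserved by pull-back along dominant morphisms.

\section{An auxiliary variable}

Let $(X,D)$ be a regular pair, $\cA$ an ample line sheaf, and $\nu$ a positive integer. On $X\times\PP^1$ consider the divisors $\tilde D=D\times\PP^1$, $T_0=X\times\{0\}$ and $T_\infty=X\times\{\infty\}$. Functorial resolution of singularities \cite[Chapter 3]{K} provides a smooth projective variety $Y$ and a $\Gm$-equivariant birational morphism $\rho\colon Y\to X\times\PP^1$ such that:
\begin{itemize}
\item $\rho$ is an isomorphism over the complement of $\tilde D$;
\item the ideal $\cO(-\tilde D)+\cO(-\nu T_0)$ pulls back to $\cO(-F)$ for a divisor $F$;
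\item $B^+=(\rho^*(\tilde D+T_0+T_\infty))_\red$ has normal crossings.
\end{itemize}
Let $\pi\colon Y\to X$ be the projection, and put
\[B=(\pi^*D)_\red,\qquad \Psi=\rho^*(\tilde D+T_0)-F,\qquad \cA'=\rho^*(\cA\boxtimes\cO(1)).\]

If a prime divisor has multiplicities $x$ in $\rho^*\tilde D$ and $y$ in $\rho^*T_0$, then its multiplicity in $\Psi$ is
\[\psi(x,y)=y+\max\{0,\,x-\nu y\}.\]
This is at least $1$ unless $x=y=0$. Therefore
\begin{equation}\label{BPsi}
B\le\Psi,\qquad B^+\le\Psi+\rho^*T_\infty.
\end{equation}
For $P\notin D$ and $t\in k(P)^\times$ we regard $Q=(P,t)$ as a point of $Y$. The Weil function of a sum of ideals is the minimum of their Weil functions, so
\begin{equation}\label{lambdaPsi}
\lambda_{\Psi,w}(Q)=\psi\bigl(\lambda_{D,w}(P),\,\log^+\|t\|_w^{-1}\bigr).
\end{equation}
This holds exactly for $w\nmid S$, and up to $O(1)$ for $w\mid S$.

If $Z\subsetneq Y$ is closed, then there is an integer $J$ such that, for $P$ outside a proper closed subset of $X$, at most $J$ values of $t$ give $(P,t)\in Z$.

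\begin{proposition}\label{AtoC}
If Conjecture A holds for the pairs $(Y,B^+)$, for all $\nu$, then Conjecture C holds for $(X,D)$ with $r=1$.
\end{proposition}

\begin{proof}
We may assume that $\cO_{k,S}$ is principal and contains $1/2$. Given $P\in X(k)\setminus D$, choose $t\in k^\times$ with $\ord_wt=\lceil m_w(D,P)/\nu\rceil$ for all $w\notin S$. After multiplication by an $S$-unit, $h(t)\le h_D(P)+O(1)$.

Let $Z$ be the exceptional set in Conjecture A for $(Y,B^+)$, $\cA'$ and some $\epsilon'>0$. Discard a proper closed subset of $X$, and replace $t$ by one of $t,2t,\dots,2^Jt$, so that $Q=(P,t)\notin Z$. By \eqref{BPsi} and \eqref{lambdaPsi},
\[N_S(B^+,Q)\le N^{(1)}(D,P)+h_D(P)/\nu+O(1).\]
By the logarithmic ramification formula, $\cK_Y(B^+)$ is the sum of $\pi^*\cK_X(D)$ and an effective exceptional divisor. Hence
\[h_{\cK_X(D)}(P)\le N^{(1)}(D,P)+h_D(P)/\nu+\epsilon'\bigl(h_{\cA}(P)+h_D(P)\bigr)+O(1).\]
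Take $\nu$ large and $\epsilon'$ small.
\end{proof}

\begin{remark}
For $X=\PP^1$ and $D=[0]+[1]+[\infty]$, the variety $Y$ is a rational surface, and $\Gm$ acts faithfully on $(Y,B^+)$. Thus Conjecture B for rational surfaces over $\Q$ implies Conjecture \ref{abc} for all $\epsilon$.
\end{remark}

The next lemma ignores the divisors $T_0$ and $T_\infty$, but controls $B$ at every place.

\begin{lemma}\label{lift}
There is a constant $c_0$ with the following property. For every closed $Z\subsetneq Y$, each point $P$ outside a proper closed subset of $X$ has a lift $Q\in Y\setminus Z$ with $k(Q)=k(P)$ such that
\begin{enumerate}
\item[(i)] $h_{\cA'}(Q)\le c_0h_{\cA}(P)+O(1)$;
\item[(ii)] $m_w(B,Q)\le\lceil m_w(D,P)/\nu\rceil$ for $w\nmid S$;
\item[(iii)] $\lambda_{B,w}(Q)\le\lambda_{D,w}(P)/\nu+O(1)$ for $w\mid S$.
\end{enumerate}
In particular, $h_B(Q)\le N^{(1)}(D,P)+h_D(P)/\nu+O(1)$.
\end{lemma}

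\begin{proof}
Let $L=k(P)$. Let $\Sigma$ be the set of finite places of $L$ that lie over $S$ or have $m_w(D,P)>0$. For $w\in\Sigma$ put $j_w=\lceil\lambda_{D,w}(P)/(\nu\log q_w)\rceil$, and let $b=\prod_{w\in\Sigma}q_w^{j_w+1}$. Choose $\tau\in\cO_L$ with $\ord_w\tau=j_w$ for all $w\in\Sigma$. If $c$ is a positive integer with $c\equiv1\pmod b$, then every $t\in c^{-1}(\tau+b\cO_L)$ has these same valuations.

We require in addition that
\begin{equation}\label{box}
\tfrac12\le\|t\|_w\exp\bigl(\lambda_{D,w}(P)/\nu\bigr)\le1\qquad\text{for all archimedean }w.
\end{equation}
By Minkowski's second theorem, the lattice $b\cO_L\subset L\otimes\mathbb R$ has covering radius $\ll b\,|\disc L|^{1/2}$. The quantities $\log b$, $\log|\disc L|$ and $\lambda_{D,w}(P)$ are all $\ll h_{\cA}(P)+1$. So we can choose $c$ with $\log c\le c_1h_{\cA}(P)+O_J(1)$ such that more than $J$ of the elements $t$ satisfy \eqref{box}. Here $c_1$ is independent of $J$.

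One of these elements gives $Q=(P,t)\notin Z$. It has $h(t)\le\log c$, which proves (i). At finite places outside $\Sigma$, (ii) follows from $B\le\pi^*D$. At all other places, (ii) and (iii) follow from \eqref{BPsi} and \eqref{lambdaPsi}.
\end{proof}

By Proposition \ref{AtoC}, the first hypothesis of Theorem \ref{main} implies the second. \emph{In Sections 3--5 we assume Conjecture C for $k$ and $r$.}

\section{Conjecture C and sheaves of tensors}

We begin with forms that come from a fibration.

\begin{lemma}\label{bogomolov}
Let $Y$ be a smooth projective variety, and let $g_1,\dots,g_s\in k(Y)$ be algebraically independent, with $s\ge1$. Let $\cM\subset\Omega^s_Y$ be a line subsheaf generically spanned by $dg_1\wedge\dots\wedge dg_s$. Then $h_{\cM}\lesssim d$.
\end{lemma}

\begin{proof}
Apply the toroidalization theorem \cite[Theorem 1.1]{ADK} to the map $(g_1,\dots,g_s)\colon Y\dashrightarrow\PP^s$. After replacing $Y$ by a modification and $\cM$ by its pull-back, we obtain regular pairs $(Y,\Delta')$ and $(V,\Delta)$ and a toroidal morphism $\phi\colon Y\to V$ representing this map, with $V$ birational to $\PP^s$. This means that $\phi^{-1}(\Delta)\subset\Delta'$ and that $\phi$ is formally locally monomial in coordinates adapted to the boundaries. Since $\phi$ is dominant and the characteristic is zero, $\phi^*\Omega^1_V(\log\Delta)$ is a subbundle of $\Omega^1_Y(\log\Delta')$.

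It follows that $\phi^*\cK_V(\Delta)$ is a subbundle of $\Omega^s_Y(\log\Delta')$. It contains $\cM$, so
\[\cM=\phi^*\cK_V(\Delta)\otimes\cO(-G)\]
for an effective divisor $G$.

Let $E$ be a component of $\phi^*\Delta$, and let $y$ be a local equation for $\Delta$ at the generic point of $\phi(E)$. The residue of $\phi^*(dy/y)$ along $E$ is $\ord_E\phi^*y\ne0$. So the residue functional is nonzero on the subbundle $\phi^*\Omega^1_V(\log\Delta)$ along $E$, and contraction with it is nonzero on the top exterior power of that subbundle. This contraction vanishes on $\Omega^s_Y$, hence on $\cM$. Therefore $E\subset\Supp G$.

Consequently $N^{(1)}(\phi^*\Delta,\cdot)\le h_G+O(1)$ off $G$. Conjecture C for $(V,\Delta)$ and \eqref{mono} now give
\[h_{\cM}=h_{\phi^*\cK_V(\Delta)}-h_G+O(1)\lesssim N^{(1)}(\phi^*\Delta,\cdot)+d-h_G\lesssim d.\qedhere\]
\end{proof}

We need two facts about a smooth complex projective variety $Y$ and a \emph{movable class} $\alpha$. This is a real linear form on numerical classes of divisors that is nonnegative on effective divisors. The slope of a nonzero torsion-free sheaf $\cE$ is $\alpha(\det\cE)/\operatorname{rk}\cE$.
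\begin{enumerate}
\item[(a)] Torsion-free sheaves have unique Harder--Narasimhan filtrations. Reflexive tensor products of semistable sheaves are semistable. In particular, the maximal and minimal slopes $\mu_{\max}$ and $\mu_{\min}$ are additive in reflexive tensor products. See \cite{GKP} and \cite[\S2]{CP}.
\item[(b)] If a saturated subsheaf $\cF\subset T_Y$ is closed under the Lie bracket and $\mu_{\min}(\cF)>0$, then its leaves are algebraic. That is, $\cF$ is generically the kernel of the differential of a rational map \cite[Theorem 1.1]{CP}.
\end{enumerate}

The following theorem is an arithmetic counterpart of \cite[Corollary 5.2]{Vo3}.

\begin{theorem}\label{tensor}
Let $(X,D)$ be a regular pair, and let $m,s_1,\dots,s_m\ge1$. If a line sheaf $\cM$ admits a nonzero map to $\bigotimes_{i=1}^m\Omega_X^{s_i}(\log D)$, then
\[h_{\cM}\lesssim m\bigl(N^{(1)}(D,\cdot)+d\bigr).\]
\end{theorem}

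\begin{proof}
\textbf{Case I: $D=0$.} Suppose the assertion fails. There are only countably many closed subsets of $X$. So there are $\epsilon>0$, an ample $\cA$, and a generic sequence of points $P_j$ with
\[h_{\cM}(P_j)>m\,d(P_j)+\epsilon\,h_{\cA}(P_j)+j.\]
Then $h_{\cA}(P_j)\to\infty$, and numerically trivial line sheaves have height $o(h_{\cA}(P_j))$. After passing to a subsequence, the limits
\[\alpha(\cL)=\lim_j\frac{h_{\cL}(P_j)}{h_{\cA}(P_j)},\qquad\theta=\lim_j\frac{d(P_j)}{h_{\cA}(P_j)}\]
exist for all line sheaves $\cL$, and
\begin{equation}\label{contra}
\alpha(\cM)\ge m\theta+\epsilon.
\end{equation}
Since the sequence is generic, $\alpha$ is nonnegative on effective divisors.

Let $k'$ be the algebraic closure of $k$ in $k(X)$, embedded in $\mathbb C$. Averaging divisor classes over the Galois group extends $\alpha$ to a movable class on $X\otimes_{k'}\mathbb C$, invariant under $\operatorname{Aut}(\mathbb C/k')$. By uniqueness, the Harder--Narasimhan filtration of $T_X$ is defined over $k'$.

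Let $\cF\subset T_X$ be the step of this filtration that consists of the pieces of positive slope. Put $\cE=(T_X/\cF)^\vee\subset\Omega^1_X$ and $s=\operatorname{rk}\cE$. Then $\alpha(\det\cE)$ is the sum of the nonnegative slopes of $\Omega^1_X$, counted with multiplicity. We claim that
\begin{equation}\label{positivepart}
\alpha(\det\cE)\le\theta.
\end{equation}

This is clear if $s=0$. If $\cF=0$, it follows from Lemma \ref{bogomolov} applied to a transcendence basis. Otherwise $\mu_{\min}(\cF)>0\ge\mu_{\max}(T_X/\cF)$. By (a), the $\cO_X$-linear map $\cF\otimes\cF\to T_X/\cF$ induced by the Lie bracket vanishes. By (b), $\cF$ annihilates $s$ algebraically independent rational functions over $\mathbb C$.

Specializing coefficients gives such functions over a finite extension of $k'$. Expand them in a basis of that extension over $k'$. The components lie in $k(X)$ and are again annihilated by $\cF$, and some $s$ of them, $g_1,\dots,g_s$, are algebraically independent. Then $dg_1\wedge\dots\wedge dg_s$ generically spans $\det\cE\subset\Omega^s_X$, and Lemma \ref{bogomolov} gives \eqref{positivepart}.

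Now let the graded pieces $\cE_i$ of $\Omega^1_X$ have ranks $r_i$ and slopes $\mu_i$. Away from codimension two, $\Omega_X^p$ is filtered by sheaves $\bigotimes_i\bigwedge^{p_i}\cE_i$ with $0\le p_i\le r_i$. By (a) these are semistable of slope $\sum p_i\mu_i\le\alpha(\det\cE)$. So $\mu_{\max}(\Omega^p_X)\le\theta$ for each $p$. Using (a) again, $\alpha(\cM)\le m\theta$, contrary to \eqref{contra}.

\textbf{Case II: arbitrary $D$.} Let $\pi\colon Y\to X$ and $B$ be as in Section 2. We have injections $\pi^*\Omega^p_X(\log D)\to\Omega^p_Y(\log B)\to\Omega^p_Y\otimes\cO(B)$. Hence $\pi^*\cM\otimes\cO(-mB)$ has a nonzero map to $\bigotimes\Omega_Y^{s_i}$. Apply Case I with $\cA'$ and $\epsilon'>0$, and use Lemma \ref{lift} to lift points away from the exceptional set. Outside a proper closed subset of $X$ this gives
\[h_{\cM}(P)\le m\bigl(N^{(1)}(D,P)+d(P)+h_D(P)/\nu\bigr)+\epsilon'c_0h_{\cA}(P)+O(1).\]
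Choose $\nu$ large, and then $\epsilon'$ small.
\end{proof}

\section{Conjecture C and the equation in $n$ terms}

The first step is geometric. It constructs a tensor from a Wronskian determinant.

\begin{lemma}\label{wronskian}
Let $\cL$ be a line sheaf on a smooth projective variety $Y$, generated by sections $a_1,\dots,a_n$. Suppose that $\sum a_i=0$ and that no nonempty proper subsum is identically zero. Let $\delta\ge1$ be the dimension of the image of $Y$ in $H$. Put $e=n-1-\delta$ and
\[\Gamma=\sum_E\gamma_e(\ord_Ea_1,\dots,\ord_Ea_n)\,E,\]
where $E$ runs over the prime divisors of $Y$. Then, for some $m$ with $1\le m\le\binom{e+1}2$, there is a nonzero map
\[\cL(-\Gamma)\to\Omega_Y^\delta\otimes(\Omega^1_Y)^{\otimes(m-1)}.\]
\end{lemma}

\begin{proof}
Let $K=k(Y)$, and let $k'$ be the algebraic closure of $k$ in $K$. Trivialize $\cL$ at the generic point, so that $a_i\in K$. Let $R\subset k'^n$ be the space of vectors $c$ with $\sum c_ia_i=0$. It contains $\one=(1,\dots,1)$. For $c\in R$ and a differential operator $\partial$ on $K$ over $k$, the row
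\[[c,\partial]=(c_1\partial a_1,\dots,c_n\partial a_n)\]
lies in the subspace $U\subset K^n$ of vectors with sum zero. Let $U_j$ be the $K$-span of the rows with $\partial$ of order at most $j$.

\emph{The spaces $U_j$ increase strictly until they reach $U$.} Suppose that $U_j=U_{j+1}$. Then $U_j$ is stable under all derivations, so its reduced echelon basis has entries in $k'$. Thus $U_j$ is cut out by linear forms $u\in k'^n$. For such a form, $\sum u_ic_ia_i=0$ for all $c\in R$; that is, $R$ is stable under coordinatewise multiplication by $u$. Since $\one\in R$, the space $R$ contains every polynomial in $u$, and hence the indicator vector of every level set of $u$. The hypothesis on subsums forces $u$ to be a multiple of $\one$. So $U_j=U$.

\emph{Choice of rows.} The rows $[\one,\partial]$ with $\partial$ of order at most $1$ span a space $V\subset U_1$ of dimension $\delta+1$. It has a basis $[\one,1],[\one,\xi_1],\dots,[\one,\xi_\delta]$, where the $\xi_i$ are derivations. Extend this basis successively to bases of $V+U_0$, $U_1$, $U_2,\dots$, using rows of order $0,1,2,\dots$ respectively. Since $\dim U=\delta+e$, this adds $e-1$ rows. Write them as $[c^{(l)},\partial_l]$ for $2\le l\le e$, with orders $o_2\le\dots\le o_e$. For $j\ge1$ we have $\dim U_j\ge\min\{\delta+j,\delta+e\}$, and therefore $o_l\le l$.

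Let $W$ be the determinant of these $n-1$ rows with one column deleted. It is nonzero. Up to sign it is independent of the deleted column, because each row has sum zero.

\emph{The determinant is a tensor.} Keep the $c^{(l)}$ fixed, but let the $\xi_i$ be arbitrary derivations and the $\partial_l$ arbitrary operators of order at most $o_l$. Then $W$ is $K$-multilinear, and alternating in the $\xi_i$.

Suppose that $\partial_l$ is nonzero of order less than $o_l$. Consider the first $\delta+1$ rows together with the rows having $o_{l'}<o_l$. They lie in $V+U_{o_l-1}$, and their number equals the dimension of this space. The row $[c^{(l)},\partial_l]$ lies in it too, so $W=0$. Hence $W$ depends only on the symbols of the $\partial_l$.

It follows that multiplying all the $a_i$ by $g\in K^\times$ multiplies $W$ by $g^{n-1}$. Indeed, the extra terms from the Leibniz rule are either multiples of the first row or of lower order. So $W$ is a nonzero rational section of
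\[\Omega_Y^\delta\otimes\bigotimes_{l=2}^e(\operatorname{Sym}^{o_l}T_Y)^\vee\otimes\cL^{n-1}
\ \subset\ \Omega_Y^\delta\otimes(\Omega^1_Y)^{\otimes(m-1)}\otimes\cL^{n-1},\]
where $m=1+\sum o_l\le\binom{e+1}2$.

\emph{Orders of vanishing.} Let $E$ be a prime divisor and $v_i=\ord_Ea_i$. At the generic point of $E$, choose a generator of $\cL$ and coordinates $z_1,z_2,\dots$ with $E=\{z_1=0\}$. The coefficients of the tensor are obtained by taking the $\xi_i$ to be distinct coordinate derivations, and the $\partial_l$ to be monomials in the coordinate derivations.

All these operators preserve regularity, and only $\partial/\partial z_1$ can lower $\ord_E$. Thus at most one $\xi_i$ lowers it, and by at most $1$, while $\partial_l$ lowers it by at most $l$. Delete a column with $v_i=0$. Every term in the expansion of the determinant then has order at least
\[\sum_iv_i-\sum_{l=1}^e\min\{v_{i_l},l\}\ \ge\ \sum_iv_i-\gamma_e(v),\]
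for some distinct indices $i_l$. Since $\sum_i\operatorname{div}a_i$ represents $\cL^n$, we obtain a nonzero global section of $\Omega_Y^\delta\otimes(\Omega^1_Y)^{\otimes(m-1)}\otimes\cL^{-1}(\Gamma)$.
\end{proof}

On an arbitrary model, $h_\Gamma$ may be much larger than $N_e$. The lifts constructed in Lemma \ref{lift} remove this discrepancy.

\begin{proof}[Proof of Theorem \ref{main}]
Let $X_0\subset H$ be a subvariety of codimension less than $e$ that contains a nondegenerate point. By noetherian induction, it suffices to prove \eqref{mainineq} outside a proper closed subset of $X_0$. The right-hand side increases with $e$, so we may assume that $e=n-1-\dim X_0$. Put $\kappa=\binom{e+1}2$.

Choose a resolution $X\to X_0$ on which $D=(\operatorname{div}(a_1\cdots a_n))_\red$ has normal crossings. We identify a point $a$ in a suitable dense open subset of $X_0$ with the point $P\in X$ above it. On such an open subset,
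\[h_D(P)\le n\,h(a)+O(1),\qquad h_{\cA}(P)\ll h(a)+1.\]

Construct $Y$ and $B$ as in Section 2, and apply Lemma \ref{wronskian} to $Y\to H$. Note that $\Gamma\le\kappa B$. Let $\epsilon'>0$. By Theorem \ref{tensor} with empty divisor and Lemma \ref{lift}, every $P$ outside a proper closed subset has a lift $Q$ that satisfies (i)--(iii) and
\begin{equation}\label{almost}
h(a)\le h_\Gamma(Q)+\kappa\,d(a)+\epsilon'c_0h_{\cA}(P)+O(1).
\end{equation}

We bound $h_\Gamma(Q)$ place by place. For $w\nmid S$,
\[v_w(a)_i=\sum_{E\subset B}\ord_E(a_i)\,m_w(E,Q).\]
If $m_w(D,P)\le\nu$, then $m_w(B,Q)\le1$ by (ii). So either all the $m_w(E,Q)$ vanish, or exactly one is nonzero and it equals $1$. In both cases
\[m_w(\Gamma,Q)=\gamma_e(v_w(a)).\]
If $m_w(D,P)>\nu$, then (ii) gives $m_w(\Gamma,Q)\le2\kappa\,m_w(D,P)/\nu$. If $w\mid S$, then (iii) gives $\lambda_{\Gamma,w}(Q)\le\kappa\lambda_{D,w}(P)/\nu+O(1)$. Summing,
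\[h_\Gamma(Q)\le N_e(a)+\frac{2\kappa n}{\nu}\,h(a)+O(1).\]
Substitute this in \eqref{almost}, choose $\nu$ large, and then choose $\epsilon'$ small. This proves \eqref{mainineq}.

If $e=n-2$, then $Z$ is finite and can be absorbed into the constant.
\end{proof}

Corollary \ref{integers} is the case $k=\Q$, $r=1$, $e=n-2$.

\section{The tautological conjecture}

Let $(X,D)$ be a regular pair with $\dim X>0$. Extend $\Omega^1_X(\log D)$ to a vector bundle on a projective model over $\cO_k$, and give it hermitian metrics. Its fiber $\Omega_P$ at a point $P$ is then a hermitian vector bundle over $\cO_{k(P)}$. Let $T_P$ be the dual.

Subspaces and quotients defined over $\bar k$ carry the induced structures. We normalize the Arakelov degree by dividing by the degree of the field over $\Q$. A point $P'\in\PP(\Omega^1_X(\log D))$ above $P$ is a line $\ell\subset T_P\otimes\bar k$, and
\[h_{\cO(1)}(P')=-\deg\ell+O(1).\]
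Let $\mu(P)$ be the maximum of $\deg F/\dim F$ over the nonzero subspaces $F\subset\Omega_P\otimes\bar k$. The largest subspace attaining it is unique, and so is defined over $k(P)$.

\begin{lemma}\label{slope}
We have $\mu\lesssim N^{(1)}(D,\cdot)+d$ on $X$.
\end{lemma}

\begin{proof}
Otherwise there are $\epsilon>0$, a generic sequence $P_j$, and subspaces $F_j\subset\Omega_{P_j}$ defined over $k(P_j)$, with
\begin{equation}\label{badF}
\deg F_j\ge\mu(P_j)>N^{(1)}(D,P_j)+d(P_j)+\epsilon\,h_{\cA}(P_j)+j.
\end{equation}
We may assume that the $F_j$ have a common dimension $s$. They are then points of the Grassmann bundle of $s$-dimensional subspaces of $\Omega^1_X(\log D)$. If $\cS$ is its tautological subbundle, then $\deg F_j=h_{\det\cS}(F_j)+O(1)$.

After passing to a subsequence, the $F_j$ form a generic sequence on a subvariety of this bundle, which dominates $X$. Let $X'$ be a resolution of that subvariety, with projection $f\colon X'\to X$, such that $D'=(f^*D)_\red$ has normal crossings. As $f$ is dominant, the composite
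\[\det\cS\to f^*\Omega_X^s(\log D)\to\Omega^s_{X'}(\log D')\]
is nonzero. For large $c$, the line sheaf $f^*\cA^c\otimes(\det\cS)^\vee$ is big on $X'$. Its height at $F_j$ is at most $c\,h_{\cA}(P_j)+O(1)$, because $\deg F_j\ge0$. Theorem \ref{tensor} with $m=1$ therefore gives
\[\deg F_j\le N^{(1)}(D,P_j)+d(P_j)+\epsilon\,h_{\cA}(P_j)+O(1).\]
This contradicts \eqref{badF}.
\end{proof}

\begin{lemma}\label{siegel}
There is a constant $c$, depending only on $\dim X$, such that the lines $\ell\subset T_P\otimes\bar k$ with $-\deg\ell\le\mu(P)+c$ are Zariski dense among all lines in $T_P\otimes\bar k$.
\end{lemma}

\begin{proof}
Let $p=\dim X$. The absolute Siegel lemma of Roy and Thunder \cite{RT} gives lines $\ell_1,\dots,\ell_p$ spanning $T_P\otimes\bar k$ with $\sum\deg\ell_i\ge\deg T_P-c_1(p)$. Fix $i$, and let $T'$ be the span of the other lines. Hadamard's inequality gives $\sum_{j\ne i}\deg\ell_j\le\deg T'$. Since $(T_P/T')^\vee$ is a line in $\Omega_P\otimes\bar k$,
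\[\deg\ell_i\ge\deg(T_P/T')-c_1\ge-\mu(P)-c_1.\]

Put $M=\exp(\mu(P)+c_1+1)$. By Minkowski's theorem, for large $j$ the line $\ell_i^{\otimes j}$ has a nonzero integral section with all archimedean norms at most $M^j$. A $j$-th root of it is an integral vector $x_i\in\ell_i$ with all archimedean norms at most $M$. For roots of unity $\zeta_i$, the vector $\sum\zeta_ix_i$ is integral with norms at most $pM$. It therefore spans a line of degree at least $-\log(pM)$. These lines are Zariski dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{taut}]
By noetherian induction, it suffices to treat the points in a dense open subset of each subvariety $X_0\not\subset D$. If $X_0$ meets the domain of $g_i$ and $g_i$ maps it to a closed point, put that point in $\Sigma_i$. If $\dim X_0=0$, the inequality follows by adjusting the constant.

Otherwise let $f\colon X'\to X$ be a resolution of $X_0$ such that $D'=(f^*D)_\red$ has normal crossings. The map $df\colon T_{X'}(-\log D')\to f^*T_X(-\log D)$ is a morphism of vector bundles on a projective variety. Hence $\deg df(\ell)\ge\deg\ell-O(1)$ whenever $df(\ell)\ne0$.

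On a dense open subset of $X'$, the map $df$ is injective, and $d(g_i\circ f)\ne0$ for every $g_i$ that is defined and nonconstant on $X_0$. Apply Lemmas \ref{slope} and \ref{siegel} to $(X',D')$ and the big line sheaf $f^*\cA$. We may choose $\ell$ outside the finitely many kernels, and take $P'=df(\ell)$.
\end{proof}

\section{Complements}

We first show, unconditionally, that Theorem \ref{main} is sharp.

\begin{proposition}\label{sharp}
Let $k=\Q$ and $r=1$.
\begin{enumerate}
\item[(i)] The factor $1-\epsilon$ in \eqref{mainineq} cannot be replaced by a constant greater than $1$, whatever proper closed subset is excluded.
\item[(ii)] If $e\le n-3$ and $\epsilon<1/(e+1)$, then every closed set $Z$ outside which \eqref{mainineq} holds contains a subvariety of codimension $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix distinct primes $p_1,\dots,p_{n-1}$. Let $a_i$ be any power of $p_i$ for $i<n$, and let $a_n=-\sum_{i<n}a_i$. These points are nondegenerate and Zariski dense in $H$. They satisfy $N_e(a)\le\log|a_n|+O(1)=h(a)+O(1)$.

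(ii) Put $f=e+1$ and $\delta=n-2-e$. Consider the points
\[a=\Bigl(-(1+x)^f,\ \tbinom f1x,\ \dots,\ \tbinom ffx^f,\ y_1,\dots,y_\delta\Bigr),\qquad \sum y_i=1.\]
The parameters can be recovered from $a$, so these points sweep out a variety of dimension $\delta$, that is, of codimension $e$.

Fix positive rational $y_i$ and let $x=2^j$. Only the first coordinate is negative, so $a$ is nondegenerate. As $j\to\infty$,
\[h(a)=f\log x+O(1),\qquad N_e(a)\le e\log x+O(1).\]
Thus \eqref{mainineq} fails for all large $j$. So $Z$ contains the curve belonging to each such $y$, and hence contains the whole variety.
\end{proof}

The same Wronskian argument gives the counterpart of Cartan's theorem with truncated counting functions.

\begin{theorem}
Assume the hypothesis of Theorem \ref{main}. Let $a_1,\dots,a_n$ be linear forms on $\PP^p_k$, with $n\ge p+2$, any $p+1$ of which are linearly independent. Let $1\le e\le p$ and $\epsilon>0$. Then
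\[(n-p-1-\epsilon)\,h(x)\le N_e\bigl(a_1(x),\dots,a_n(x)\bigr)+\binom{e+1}2d(x)+O(1)\]
for all points $x$ outside the union of finitely many hyperplanes over $\bar k$ and a closed set of codimension at least $e$. For $e=p$, the hyperplanes alone suffice.
\end{theorem}

\begin{proof}
By noetherian induction, we need only consider a subvariety $X_0$ whose geometric components lie in no hyperplane. As before, we may assume that its dimension is $\delta=p+1-e$. Construct $Y$ and $\Gamma$ as in Section 4.

In the proof of Lemma \ref{wronskian}, use the rows $(\partial x_0,\dots,\partial x_p)$. The $x_i$ are linearly independent over the constants, so the spaces $U_j$ increase strictly until they reach $K^{p+1}$. The same choice of $\delta+e$ rows gives a nonzero determinant $W$. It is a tensor of the same type, now with values in $\cL^{p+1}$.

Replacing the $x_i$ by any $p+1$ of the forms $a_i$ multiplies $W$ by a nonzero constant. At most $p$ of the forms vanish along a given prime divisor $E$, and we include these among the $p+1$. Then $\ord_EW\ge\sum v_i-\gamma_e(v)$ as before. So Lemma \ref{wronskian} holds with $\cL^{n-p-1}(-\Gamma)$ in place of $\cL(-\Gamma)$. The estimate for $h_\Gamma$ in the proof of Theorem \ref{main} is unchanged.
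\end{proof}

\begin{remark}
Suppose that the integers $a_1,\dots,a_n$ are pairwise coprime and have sum zero. Apply Corollary \ref{integers} to a minimal vanishing subsum containing the largest term; if that subsum has only two terms, they are $\pm1$. This gives
\[\max|a_i|\ll\rad(a_1\cdots a_n)^{n-2+\epsilon},\]
with no condition on subsums. So Conjecture A implies Browkin's strong $n$-conjecture \cite{Br}, which asks for some finite exponent.
\end{remark}

\begin{remark}
For $n=5$ and $n=6$, the case $e=n-3$ of Theorem \ref{main} gives the exponents $3$ and $6$ for the ordinary radical outside finitely many curves. These are below the lower bounds $5$ and $7$ of \cite{BB}. Under Conjecture A, the best exponents for these $n$ are therefore decided on finitely many curves. The proof of Theorem \ref{tensor} proceeds by contradiction, and it does not identify those curves or give values for the constants.
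\end{remark}

\end{document}
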